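\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\def\P{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\arm}{\mathrm{Arm}}

\begin{document}

\title[A short proof of sharpness for Gaussian percolation]{A short proof of sharpness for percolation of strongly correlated Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Muirhead's theorem that level-set percolation has a sharp phase transition for Gaussian fields on $\Z^d$ or $\R^d$ with a finite-range decomposition and polynomially decaying correlations. We recover both the subcritical decay and the lower bound on the percolation density, with the full range of exponents. The main step is an inequality which says that tripling the radius and slightly lowering the level essentially raises the one-arm probability to a power larger than one. It is proved by a single resampling argument, and it replaces the Russo-type inequality, the Menshikov-type differential inequality and the analysis of the latter.
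\end{abstract}
\keywords{Gaussian fields, percolation, sharp phase transition}
\maketitle

\section{Introduction}

The phase transition of a percolation model is \textit{sharp} if the absence of infinite clusters already forces, away from the critical point, a fast decay of the probability $\theta_R$ of a connection to distance $R$. For Bernoulli percolation this goes back to Menshikov \cite{men86} and Aizenman and Barsky \cite{ab87}, and shorter proofs were later found in \cite{dt16,drt19,van22}. Strongly correlated models are harder, in part because the decay need not be exponential.

\smallskip
For the level sets of Gaussian fields in general dimension, sharpness was proved for the Gaussian free field by Duminil-Copin, Goswami, Rodriguez and Severo \cite{dgrs23}, and for smooth fields with integrable correlations by Severo \cite{sev22}. Muirhead \cite{mui24} then treated a large class of fields, discrete or continuous, whose correlations may decay with any exponent $\alpha>0$. As far as we know, his is the only existing proof in that generality. Building on \cite{drt19,drt20}, it combines the OSSS inequality \cite{osss05} with a Russo-type inequality, derived from Gaussian isoperimetry, to obtain
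\begin{equation}
\label{e:old}
\theta_R'(\ell)\ge c\,\theta_R(\ell)\Big(\frac1R\sum_{r\le R}\theta_r(\ell)\Big)^{-\gamma},
\end{equation}
where $\ell$ is the level. This is analysed by an extension of Menshikov's method, and the resulting decay is then improved using a bootstrapping result from \cite{ms24}.

\smallskip
In this paper we reprove Muirhead's theorem, using in place of \eqref{e:old} the \textit{tripling inequality}
\begin{equation}
\label{e:new}
\theta_{3R}(\ell-\eps)\le \frac{C}{\eps}\,\theta_R(\ell)\big(\theta_R(\ell)^\gamma+R^{-\alpha/2}\big).
\end{equation}
It resembles the recursion in a renormalisation scheme, except that no power of $R$ multiplies its right-hand side. The recursion can therefore be started from the sole knowledge that $\theta_R(\ell)\to0$, and summing a geometric series gives both sharpness and the density bound.

\subsection{Main result}
Let $d\ge2$ and $\Lambda_R=[-R,R]^d$, and let $f$ be a stationary Gaussian field on $\Z^d$ or a continuous one on $\R^d$. For $R \ge 1$ define
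\[
\theta_R(\ell)=\P\big[\{f+\ell\ge0\}\text{ contains a path from }\Lambda_{1/2}\text{ to }\partial\Lambda_R\big],\qquad \theta(\ell)=\lim_{R\to\infty}\theta_R(\ell).
\]
Paths in $\Z^d$ are nearest-neighbour paths, regarded as containing their edges. Thus $\theta_R(\ell)$ is non-increasing in $R$ and non-decreasing in $\ell$. The critical level is
\[
\ell_c=\inf\big\{\ell:\P[\text{the path component of $0$ in $\{f+\ell\ge0\}$ is unbounded}]>0\big\}.
\]
We work with a class of fields $\G_\alpha$, given in Definition \ref{d:class}, which contains the class $\F_\alpha$ of \cite{mui24}. Examples are the Gaussian free field ($d\ge3$, $\alpha=d-2$) and the membrane model ($d\ge5$, $\alpha=d-4$); see \cite{sch22}.

\begin{theorem}[Sharpness]
\label{t:main}
Let $\alpha>0$ and $f\in\G_\alpha$. Then $\ell_c>-\infty$, and:
\begin{enumerate}
\item If $\gamma\in(0,\alpha)\cap(0,1]$ and $\ell<\ell_c$, there is a $c_1>0$ such that
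\[ \theta_R(\ell)\le e^{-c_1R^\gamma}\ ,\quad R\ge1. \]
\item If $\gamma\in(0,\alpha/(2(d-1)))\cap(0,1]$ and $\ell_0>\ell_c$, there is a $c_2>0$ such that
\[ \theta(\ell)\ge c_2(\ell-\ell_c)^{1/\gamma}\ ,\quad \ell\in(\ell_c,\ell_0). \]
\end{enumerate}
\end{theorem}

For $f\in\F_\alpha$ the two items are exactly the main theorem of \cite{mui24}. In particular they give exponential decay if $\alpha>1$, and the mean-field bound if $\alpha>2(d-1)$. We make two remarks.

\begin{enumerate}
\item No result of \cite{mui24} or \cite{ms24} is used. Apart from basic facts on Gaussian processes, we quote only Dudley's entropy bound and the Borell--TIS inequality, both in the bootstrapping step. The finiteness $\ell_c<\infty$, which is a separate proposition in \cite{mui24}, is neither needed nor reproved.
\item We never differentiate in $\ell$. Consequently we need no information about critical points or the smoothness of level sets, and this is why $\G_\alpha$ requires less regularity than $\F_\alpha$. As in \cite{mui24}, the correlations need not be positive.
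\end{enumerate}

\subsection{Overview of the proof}
Suppose that $f$ is discrete, and write it as a sum of independent pieces indexed by dyadic boxes. A piece of scale $2^m$ is supported on a box of that scale and has size $O(2^{-m\alpha/2})$. Let $H$ be the largest $u$ for which $\{f\ge u\}$ joins $\Lambda_{1/2}$ to $\partial\Lambda_R$. Then $H$ is the value of $f$ at some vertex of $\Lambda_R$, the \textit{bottleneck}.

\smallskip
We explore the clusters of the \textit{larger} boundary $\partial\Lambda_{3R}$ in $\{f+\ell\ge0\}$, and then resample, one at a time, all the pieces that we looked at. Afterwards $H$ is independent of the event that there was a connection from $\Lambda_{1/2}$ to $\partial \Lambda_{3R}$. So it suffices to bound how far $H$ moves in the range $H\ge-\ell$ during the resampling. Being in this range has probability $\theta_R(\ell)$, which is the first factor in \eqref{e:new}. Moreover, $H$ only feels the pieces that contribute to $f$ at the bottleneck, and there are boundedly many of these on each scale. They are far from $\partial\Lambda_{3R}$, so the exploration rarely reaches them. This gives a second factor of order
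\[
\sum_{2^m\le R}2^{-m\alpha/2}\min\big\{1,2^{m(d-1)}\theta_R(\ell)\big\}+R^{-\alpha/2},
\]
and \eqref{e:new} follows. Iterating \eqref{e:new} proves the second item of Theorem \ref{t:main}, and shows that $\theta_R(\ell)=o(R^{-d})$ along a subsequence if $\ell<\ell_c$. A standard renormalisation, which we give in full, upgrades this to the first item.

\smallskip
Several ingredients are borrowed. The exploration of a dyadic finite-range decomposition, and the union bound for its revealment, come from \cite{drt20,mui24}. The resampling is the proof of the two-function OSSS inequality \cite{osss05}, which was applied to percolation by Hutchcroft \cite{hut20}, and we perform each resampling by the Gaussian rotation of Maurey and Pisier \cite{pis86}. Thresholds such as $H$, and the fact that their gradient has total mass one, are used in \cite{riv21,mrv23,mui23}. The closest relative of \eqref{e:new} is Vanneuville's inequality $\theta_{2n}(p-2\theta_m(p))\le C2^{-n/m}\theta_n(p)$ for Bernoulli percolation \cite{van22}. It also avoids differential inequalities, and also compares the configuration in a box with a connection to a larger box, but it is proved by a monotone coupling which uses the Harris--FKG inequality. The final renormalisation follows \cite{pt15,pr15,ms24}. What we add is the choice of the two functions in the resampling argument, namely a threshold at radius $R$ and a connection event at radius $3R$, and the resulting inequality~\eqref{e:new}.

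\subsection{Organisation of the paper}
Section \ref{s:class} defines the class $\G_\alpha$ and records its basic properties. Section \ref{s:sharp} proves Theorem \ref{t:main}. The appendix contains the proofs of two routine lemmas.

\subsection{Notation}
We write $|x|$ for the supremum norm, and measure distances in this norm. Suprema of a discrete field are taken over lattice points. Unless stated otherwise, the constants $c,C>0$ depend only on the field and the exponents, and may change from line to line. For $z\in\Z^d$ and $R\in\N$, we write $h\in\arm_R(z)$ if $\{h\ge0\}$ contains a path from $z+\Lambda_{1/2}$ to $z+\partial\Lambda_R$. This is an increasing property of the restriction of $h$ to $z+\Lambda_R$.

\section{Finite-range decompositions}
\label{s:class}

Let $W$ be white noise on $\R^d\times\R^+$, where $\R^+=[0,\infty)$.

\begin{definition}[Class $\G_\alpha$]
\label{d:class}
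A field $f$ on $\Z^d$ or $\R^d$ is in $\G_\alpha$ if it has a representation
\[ f(x)=\int_{\R^d\times\R^+}q(x-y,t)\,dW(y,t), \]
where $q\in L^2(\R^d\times\R^+)$ is non-zero and satisfies:
\begin{itemize}
\item (Finite range) $q(x,t)=0$ if $|x|>t/2$.
\item (Decay) $\int_{\R^d\times[t,\infty)}q^2\le Ct^{-\alpha}$ for all $t\ge1$.
\item (Regularity, for fields on $\R^d$ only) Each $q(\cdot,t)$ is $C^1$, and $\nabla_xq\in L^2(\R^d\times\R^+)$.
\end{itemize}
\end{definition}

The class $\F_\alpha$ of \cite{mui24} has the same finite-range and decay conditions. It asks in addition that $q$ be even in $x$, that it satisfy a non-degeneracy condition which implies $q\ne0$, and, in the continuous case, that it have three square-integrable and locally bounded spatial derivatives. Hence $\F_\alpha\subseteq\G_\alpha$.

\smallskip
From now on we fix $f\in\G_\alpha$. For a Borel set $b\subseteq\R^d\times\R^+$, let $f_b$ be the field obtained by integrating over $b$ only. Disjoint sets give independent fields. In the continuous case,
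\begin{equation}
\label{e:incr}
\E\big[(f_b(x)-f_b(x'))^2\big]\le C\|\nabla_xq\|_{L^2}^2\,|x-x'|^2,
\end{equation}
so $f_b$ has a continuous version, which we always use.

For $L\ge1$ let $g_L=f_{\R^d\times(L,\infty)}$. Both $g_L$ and $f-g_L$ are stationary, and $\var[g_L(0)]\le CL^{-\alpha}$. By the finite-range condition, the restrictions of $f-g_L$ to two sets at distance at least $L$ are uncorrelated, hence independent.

\smallskip
The following two lemmas are proved in the appendix.

\begin{lemma}
\label{l:basic}
We have $\theta(\ell)=0$ for $\ell<\ell_c$ and $\theta(\ell)>0$ for $\ell>\ell_c$. Moreover $\theta_1(\ell)<1$ for every $\ell\in\R$.
\end{lemma}

\begin{lemma}
\label{l:tail}
Let $\kappa\in(0,1)$ be such that $\psi:=(1-\kappa)\alpha-2\kappa>0$. Then for all large $R$ and all $L\ge R^{1-\kappa}$,
\[ \P\Big[\sup_{\Lambda_R}|g_L|>R^{-\kappa}\Big]\le 2e^{-cR^\psi}. \]
\end{lemma}

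\section{Sharpness of the phase transition}
\label{s:sharp}

\subsection{Preliminaries: A resampling inequality}
Let $V$ be a finite set, and let $X=\sum_bX_b$ be a finite sum of independent centred Gaussian vectors in $\R^V$, possibly degenerate. Write $\sigma_b(x)$ for the standard deviation of $X_b(x)$.

An \textit{algorithm} reveals distinct summands $X_{b_1},\dots,X_{b_\tau}$ one at a time. At each step, the decision to stop and the choice of the next index are measurable functions of what has been revealed so far. The algorithm \textit{determines} an event $A$ if $\id_A$ is a function of what has been revealed when it stops. We write $\delta_b$ for the probability that $X_b$ is revealed.

\begin{proposition}[Resampling inequality]
\label{p:resample}
Let $U\subseteq V$, and let $H:\R^V\to\R$ be a Lipschitz function such that $H(y)\in\{y(x):x\in U\}$ for every $y$. If an algorithm determines $A$, then for all $a\in\R$ and $\eps>0$,
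\[
\P\big[A\cap\{H(X)\ge a+\eps\}\big]\le\P[H(X)\ge a]\,\Big(\P[A]+\frac2\eps\max_{x\in U}\sum_b\delta_b\,\sigma_b(x)\Big).
\]
\end{proposition}

\begin{proof}
Define $F=\min\{1,(H-a)_+/\eps\}$, so that $\id_{H\ge a+\eps}\le F\le\id_{H\ge a}$. Let $(X_b')_b$ be an independent copy of $(X_b)_b$, and set $X^b=X-X_b+X_b'$.

\smallskip
\noindent\textit{Step 1: Resampling the revealed summands.} For $0\le k\le\tau$, let
\[ Z_k=X+\sum_{j\le k}\big(X'_{b_j}-X_{b_j}\big). \]
Conditionally on any number of steps of the algorithm, the unrevealed $X_b$ and all the $X_b'$ are independent and have their original laws. This has two consequences. First, $Z_\tau$ has the law of $X$ and is independent of $A$. Second, the event $\{\tau\ge k,\,b_k=b\}$ is determined by the first $k-1$ steps, so conditionally on it $(Z_{k-1},Z_k)$ has the law of $(X,X^b)$. Since $Z_0=X$ and $\sum_k\P[\tau\ge k,\,b_k=b]=\delta_b$,
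\begin{align}
\nonumber \E[\id_AF(X)]-\P[A]\,\E[F(X)]&=\E\big[\id_A(F(Z_0)-F(Z_\tau))\big]\\
\label{e:step1} &\le\E\sum_{k=1}^{\tau}|F(Z_{k-1})-F(Z_k)|=\sum_b\delta_b\,\E|F(X)-F(X^b)|.
\end{align}

\noindent\textit{Step 2: Resampling one summand.} Fix $b$, and join $X$ to $X^b$ by the curve
\[ Y_s=X-X_b+(\cos s)X_b+(\sin s)X_b'\ ,\quad s\in[0,\pi/2]. \]
By rotation invariance, for each $s$ the derivative $\dot Y_s=-(\sin s)X_b+(\cos s)X_b'$ is independent of $Y_s$, and these vectors have the laws of $X_b$ and $X$ respectively.

Order $U$, and let $\xi(y)$ be the first $x\in U$ with $H(y)=y(x)$. Two Lipschitz functions of $s$ have the same derivative almost everywhere on the set where they agree. Applying this to $H(Y_s)$ and each $Y_s(x)$ shows that $\frac{d}{ds}H(Y_s)=\dot Y_s(\xi(Y_s))$ for almost every $s$. Hence
\[
|F(X)-F(X^b)|\le\frac1\eps\int_0^{\pi/2}\id_{H(Y_s)\ge a}\,\big|\dot Y_s(\xi(Y_s))\big|\,ds.
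\]
Given $Y_s$, the absolute value in the integrand has mean at most $\sigma_b(\xi(Y_s))$. Therefore
\[
\E|F(X)-F(X^b)|\le\frac2\eps\,\E\big[\id_{H(X)\ge a}\,\sigma_b(\xi(X))\big].
\]
Inserting this in \eqref{e:step1} and taking the sum over $b$ inside the expectation gives the result.
\end{proof}

\subsection{The tripling inequality}

\begin{proposition}[Tripling inequality]
\label{p:triple}
Let $\gamma\in(0,\alpha/(2(d-1)))\cap(0,1]$. There is a $C_0>0$ such that, for all $\ell\in\R$, $\eps\in(0,1]$ and integers $R\ge4$,
\begin{equation}
\label{e:triple}
\theta_{3R}(\ell-\eps)\le\frac{C_0}{\eps}\,\theta_R(\ell)\big(\theta_R(\ell)^\gamma+R^{-\alpha/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\theta_{R,n}$ be the analogue of $\theta_R$ for the restriction of $f$ to the lattice $n^{-1}\Z^d$, where $n=1$ if $f$ is discrete and $n\in\N$ is arbitrary otherwise. In Steps 1--3 we prove \eqref{e:triple} for $\theta_{R,n}$, with a constant independent of $n$. Call a vertex $x$ \textit{open} if $f(x)+\ell\ge0$.

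\smallskip
\noindent\textit{Step 1: The decomposition.} Let $M\ge0$ be the integer with $R/8<2^M\le R/4$, and set $I_0=[0,1]$ and $I_m=(2^{m-1},2^m]$ for $m\ge1$. We partition $\R^d\times\R^+$ into the \textit{top block} $\R^d\times(2^M,\infty)$ and, for $0\le m\le M$, the \textit{blocks of scale $m$}
\[ b=2^m\big(z+[0,1)^d\big)\times I_m\ ,\quad z\in\Z^d. \]
Such a block \textit{touches} the points of $2^m(z+[-1/2,3/2]^d)$, and the top block touches all points. By the finite-range condition, $f_b(x)=0$ unless $b$ touches $x$. Each point is touched by at most $3^d$ blocks of each scale.

Let $V$ and $U$ be the sets of vertices in $\Lambda_{3R}$ and $\Lambda_R$ respectively. Then $X=f|_V$ is the sum of the independent vectors $X_b=f_b|_V$ over the finitely many blocks that touch $V$. By the decay condition, $\sigma_b\le C2^{-m\alpha/2}$ for blocks of scale $m$, and $\sigma_b\le CR^{-\alpha/2}$ for the top block.

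\smallskip
\noindent\textit{Step 2: The exploration.} To \textit{test} a vertex is to reveal $X_b$ for every unrevealed block $b$ that touches it; this tells us whether the vertex is open. Order the vertices and the blocks. As long as some untested vertex of $V$ lies on $\partial\Lambda_{3R}$ or neighbours a tested open vertex, test the first such vertex. This algorithm finds all vertices of $V$ that are joined to $\partial\Lambda_{3R}$ by an open path. So it determines the event $A$ that an open path joins $\Lambda_{1/2}$ to $\partial\Lambda_{3R}$.

We claim that if $b$ has scale $m$ and touches some $x\in U$, then
\begin{equation}
\label{e:reveal}
\delta_b\le C2^{m(d-1)}\theta_{R,n}(\ell).
\end{equation}
Set $r=2^{m+2}\le R$, and choose $z\in\Z^d\cap\Lambda_R$ with $|z-x|\le1/2$. If $X_b$ is revealed, then some vertex within distance $2^{m+1}$ of $x$ is tested. This vertex is not on $\partial\Lambda_{3R}$, so it has a neighbour that is joined to $\partial\Lambda_{3R}$ by an open path. The neighbour lies in $z+\Lambda_r\subseteq\Lambda_{2R}$. Hence the path visits $z+\partial\Lambda_r$, and so it visits $w+\Lambda_{1/2}$ for one of the $O(r^{d-1})$ points $w\in\Z^d\cap(z+\partial\Lambda_r)$. As $w\in\Lambda_{2R}$, the path also visits $w+\partial\Lambda_R$. Stationarity and the union bound give \eqref{e:reveal}.

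\smallskip
\noindent\textit{Step 3: Resampling.} Since $\delta_b\le\delta_b^\gamma$ and $\gamma(d-1)<\alpha/2$, we deduce that for every $x\in U$,
\begin{align*}
\sum_b\delta_b\,\sigma_b(x)&\le C\sum_{m\ge0}\big(2^{m(d-1)}\theta_{R,n}(\ell)\big)^\gamma\,2^{-m\alpha/2}+CR^{-\alpha/2}\\
&\le C\big(\theta_{R,n}(\ell)^\gamma+R^{-\alpha/2}\big).
\end{align*}
Now define
\[ H(y)=\max_\pi\,\min_{x\in\pi}\,y(x), \]
where $\pi$ ranges over the lattice paths in $U$ from $\Lambda_{1/2}$ to $\partial\Lambda_R$. This function is Lipschitz and always equals one of the coordinates in $U$, and $\P[H(X)\ge-\ell]=\theta_{R,n}(\ell)$. A path from $\Lambda_{1/2}$ to $\partial\Lambda_{3R}$ on which $f+\ell-\eps\ge0$ forces both $A$ and $H(X)\ge-\ell+\eps$. So Proposition \ref{p:resample} with $a=-\ell$ gives
\[
\theta_{3R,n}(\ell-\eps)\le\theta_{R,n}(\ell)\Big(\P[A]+\frac C\eps\big(\theta_{R,n}(\ell)^\gamma+R^{-\alpha/2}\big)\Big).
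\]
As $\P[A]\le\theta_{R,n}(\ell)\le\theta_{R,n}(\ell)^\gamma/\eps$, this is \eqref{e:triple} for $\theta_{R,n}$.

\smallskip
\noindent\textit{Step 4: Continuous fields.} Fix $\eta>0$. With probability tending to one as $n\to\infty$, the field $f$ oscillates by at most $\eta$ on each closed cell of $n^{-1}\Z^d$ in $\Lambda_R$. On this event, after raising the level by $\eta$, a lattice path from $\Lambda_{1/2}$ to $\partial\Lambda_R$ gives a continuous one (follow its edges), and a continuous path gives a lattice one (use the vertices of the cells it meets). Hence, for every $s\in\R$,
\[
\theta_R(s-\eta)\le\liminf_{n\to\infty}\theta_{R,n}(s)\le\limsup_{n\to\infty}\theta_{R,n}(s)\le\theta_R(s+\eta),
\]
and likewise for $3R$. To conclude, take $\eta=\eps/3$, apply the lattice inequality with $(\ell-\eta,\eta)$ in place of $(\ell,\eps)$, and let $n\to\infty$.
\end{proof}

\subsection{Iterating the inequality}

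\begin{proposition}
\label{p:iterate}
Let $\gamma\in(0,\alpha/(2(d-1)))\cap(0,1]$. There is a $C_1>0$ such that, for all $\ell\in\R$ and $\eta\in(0,1]$,
\[
C_1\theta(\ell)^\gamma<\eta\quad\Longrightarrow\quad\liminf_{R\to\infty,\ R\in\N}R^d\,\theta_R(\ell-\eta)=0.
\]
\end{proposition}

\begin{proof}
Let $\lambda=3^{d+1}$. For an integer $R\ge4$ and $k\ge0$, define
\[
u_k=\lambda^{-k}\theta_R(\ell)\qquad\text{and}\qquad\eps_k=\lambda C_0\big(u_k^\gamma+(3^kR)^{-\alpha/2}\big).
\]
Summing two geometric series, $\sum_k\eps_k\le C_1(\theta_R(\ell)^\gamma+R^{-\alpha/2})$ for a constant $C_1$. So if $C_1\theta(\ell)^\gamma<\eta$, we can fix $R$ such that $\sum_k\eps_k\le\eta \le 1$. By \eqref{e:triple} and induction,
\[
\theta_{3^kR}(\ell-\eps_0-\dots-\eps_{k-1})\le u_k\ ,\quad k\ge0.
\]
In particular $\theta_{3^kR}(\ell-\eta)\le3^{-(d+1)k}$, which proves the claim.
\end{proof}

\subsection{Bootstrapping}
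Once $\theta_R$ is small enough to absorb a union bound, the usual sprinkled renormalisation applies.

\begin{proposition}
\label{p:boot}
Suppose that $\liminf_{R\to\infty,\,R\in\N}R^d\theta_R(\ell')=0$. Then for every $\ell<\ell'$ and $\gamma\in(0,\alpha)\cap(0,1]$ there is a $c_1>0$ such that $\theta_R(\ell)\le e^{-c_1R^\gamma}$ for all $R\ge1$.
\end{proposition}

\begin{proof}
Fix $\kappa\in(0,1)$ so small that $(1-\kappa)\alpha-2\kappa>\gamma$. For $R\in\N$, set
\[
L=\lceil R^{1-\kappa}\rceil,\qquad R^+=2R+L\le3R,\qquad\eps=R^{-\kappa},\qquad p=\P\Big[\sup_{\Lambda_R}|g_L|>\eps\Big].
\]
Let $s\in\R$, and suppose that $f+s-2\eps\in\arm_{R^+}(0)$. Looking at the two ends of the path, we see that $f+s-2\eps\in\arm_R(0)\cap\arm_R(z)$ for some $z\in\Z^d\cap\partial\Lambda_{R^+}$. For a given $z$, this implies that
\[ f-g_L+s-\eps\in\arm_R(0)\cap\arm_R(z), \]
except on an event of probability at most $2p$. The boxes $\Lambda_R$ and $z+\Lambda_R$ are at distance $L$, so these last two arm events are independent. Adding back $g_L$, each has probability at most $\theta_R(s)+p$. Therefore
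\[
\theta_{R^+}(s-2\eps)\le CR^{d-1}\big((\theta_R(s)+p)^2+2p\big)\le CR^{d-1}\big(\theta_R(s)^2+5p\big).
\]
Write $a(R,s)=R^d\theta_R(s)$. By Lemma \ref{l:tail}, for all large $R$ and every $s$,
\begin{equation}
\label{e:square}
a(R^+,s-2R^{-\kappa})\le CR^{-1}a(R,s)^2+CR^{2d-1}p\le\tfrac12a(R,s)^2+\tfrac12e^{-2R^\gamma}.
\end{equation}

Choose an integer $R_0$ such that \eqref{e:square} holds for all $R\ge R_0$, and such that
\[ a(R_0,\ell')\le e^{-1}\qquad\text{and}\qquad\sum_{k\ge0}2(2^kR_0)^{-\kappa}\le\ell'-\ell. \]
Define $s_0=\ell'$, $R_{k+1}=R_k^+$ and $s_{k+1}=s_k-2R_k^{-\kappa}$. Then $R_k\ge2^kR_0$, so $s_k\ge\ell$. Also $R_{k+1}\le2R_k(1+2^{-k\kappa})$, so $R_k\le C2^kR_0$. Since $2^\gamma\le2$, induction in \eqref{e:square} gives
\[ a(R_k,s_k)\le\exp(-2^{k\gamma})\ ,\quad k\ge0. \]
Thus for $R\in[R_k,R_{k+1}]$ we have $\theta_R(\ell)\le\exp(-2^{k\gamma})\le e^{-c_1R^\gamma}$, with $c_1 > 0$ depending on $R_0$ but not on $k$. Since $\theta_1(\ell)<1$ by Lemma \ref{l:basic}, we can reduce $c_1$ to cover $R\in[1,R_0]$.
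\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For the first item, let $\ell<\ell_c$ and choose $\eta\in(0,1]$ with $\ell+2\eta<\ell_c$. Then $\theta(\ell+2\eta)=0$ by Lemma \ref{l:basic}. Proposition \ref{p:iterate}, with any admissible exponent, shows that the hypothesis of Proposition \ref{p:boot} holds at $\ell'=\ell+\eta$. The first item follows.

\smallskip
For the second item, let $\ell>\ell_c$ and $0<\eta<\min\{1,\ell-\ell_c\}$. Then $\theta(\ell-\eta)>0$, so Proposition \ref{p:iterate} forces $C_1\theta(\ell)^\gamma\ge\eta$. Hence
\[ C_1\theta(\ell)^\gamma\ge\min\{1,\ell-\ell_c\}\ ,\quad\ell>\ell_c. \]
This excludes $\ell_c=-\infty$, because $\theta(\ell)\le\P[\sup_{\Lambda_{1/2}}f\ge-\ell]\to0$ as $\ell\to-\infty$. It also gives the second item, with $c_2=(C_1\max\{1,\ell_0-\ell_c\})^{-1/\gamma}$.
\end{proof}

\appendix
\section{Basic properties of the field}

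\begin{proof}[Proof of Lemma \ref{l:basic}]
For discrete fields, the first statement is the definition of $\ell_c$, and the second holds since $\var[f(0)]=\|q\|_{L^2}^2>0$. So let $f$ be continuous.

Clearly $\theta(\ell)>0$ if $\ell>\ell_c$. Conversely, suppose that $\theta(\ell)>0$, and let $\ell'>\ell$. The compact set $\{f+\ell\ge0\}\cap\Lambda_{1/2}$ is covered by finitely many components of the open set $\{f+\ell'>0\}$. With probability at least $\theta(\ell)$ one of them is unbounded. Such a component is path-connected and contains a rational point, so stationarity gives $\ell'\ge\ell_c$. Hence $\ell\ge\ell_c$.

\smallskip
It remains to show that $\theta_1(\ell)<1$. Since $q\ne0$, the compactly supported function $\bar q=\int_0^Tq(\cdot,t)\,dt$ is non-zero in $L^2$ for some $T$. By the Weierstrass theorem there is a monomial $P$ with $\int\bar qP\ne0$; take one of minimal degree. Then $\int\bar q(z)P(x-z)\,dz$ is a non-zero constant in $x$. For $x\in\Lambda_{1/2}$, this constant is the covariance of $f(x)$ with the Gaussian variable $\zeta=\int_{\Lambda_{T+1}\times[0,T]}P(y)\,dW(y,t)$. So on $\Lambda_{1/2}$, the field $f$ is the sum of a non-zero constant multiple of $\zeta$ and a continuous field independent of $\zeta$. It follows that $\P[\sup_{\Lambda_{1/2}}f<-\ell]>0$.
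\end{proof}

\begin{proof}[Proof of Lemma \ref{l:tail}]
Let $g$ be a continuous centred Gaussian process on a compact set, with variance at most $\sigma^2$. Let $N(s)$ be the number of balls of radius $s$ needed to cover this set in the pseudo-metric $\E[(g(x)-g(y))^2]^{1/2}$. Dudley's bound and the Borell--TIS inequality \cite[Theorems 1.3.3 and 2.1.1]{at07} state that, for a universal $C$ and all $u>0$,
\[
\E[\sup g]\le C\int_0^{2\sigma}\sqrt{\log N(s)}\,ds\qquad\text{and}\qquad\P\big[\sup g>\E[\sup g]+u\big]\le e^{-u^2/(2\sigma^2)}.
\]
For $g=g_L$ on $\Lambda_R$ we may take $\sigma=CR^{-(1-\kappa)\alpha/2}=CR^{-\kappa-\psi/2}$. Moreover $N(s)\le(CR/s)^d$ for $s\le1$, by \eqref{e:incr} in the continuous case and trivially in the discrete case. So for large $R$,
\[ \E[\sup g]\le C\sigma\sqrt{\log R}\le R^{-\kappa}/2. \]
The lemma follows by taking $u=R^{-\kappa}/2$ and using the symmetry of $g$.
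\end{proof}

\end{document}
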